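\documentclass[prd,nofootinbib,aps,floatfix,amsmath,amssymb,secnumarabic,onecolumn]{revtex4}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\begin{document}

\title{\boldmath Optimal bound on $R_{J/\psi}$ from $R_{D^{(*)}}$ for New Physics of any mass scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest $B_c\to J/\psi\,\tau X$ rate compatible with given $\bar B\to D^{(*)}\tau X$ rates, where $X$ is invisible.
New physics (NP) may couple to all sixteen bilinears $\bar c\,\Gamma b$, through mediators of any mass, with any number of particles in $X$.
The optimal bound is obtained in closed form at each $q^2$, for arbitrary form factors.
With central lattice and heavy-quark inputs it gives $R_{J/\psi}\le1.25\,R_{D^*}+0.02\,R_D\simeq0.36$, and we examine how this number depends on the tensor form factors.
Within these inputs, neither light mediators nor sterile neutrinos coupled in this way can produce the LHCb central value $0.51$.
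We also give a decay chain, involving a second NP vertex, that evades the bound and leaves $R_{D^{(*)}}$ unchanged.
\end{abstract}
\maketitle

\section{Introduction}
\label{Intro}

The semi-tauonic decays of $b$ hadrons continue to be measured above the predictions of the Standard Model (SM).
For the ratios $R_H=\mathcal B(H_b\to H\tau\bar\nu)/\mathcal B(H_b\to H\ell\bar\nu)$, the averages~\cite{HFLAV} and the new LHCb result~\cite{LHCb26} are
\begin{align}
 R_D=0.358\pm0.024\,,\qquad R_{D^*}=0.281\pm0.011\,,\qquad R_{J/\psi}=0.51\pm0.12\pm0.08\,.
 \label{eq:data}
\end{align}
The SM gives $0.296\pm0.004$, $0.254\pm0.005$~\cite{HFLAV} and $0.2597\pm0.0027$~\cite{Harrison25}, respectively.
Heavy new physics (NP) is usually described by
\begin{align}
 -\mathcal L=\frac{4G_F}{\sqrt2}V_{cb}\big[&(1+C_{V_1})(\bar c_L\gamma^\mu b_L)(\bar\tau_L\gamma_\mu\nu_L)+C_{V_2}(\bar c_R\gamma^\mu b_R)(\bar\tau_L\gamma_\mu\nu_L)\notag\\
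 &+C_{S_1}(\bar c_Lb_R)(\bar\tau_R\nu_L)+C_{S_2}(\bar c_Rb_L)(\bar\tau_R\nu_L)+C_T(\bar c_R\sigma^{\mu\nu}b_L)(\bar\tau_R\sigma_{\mu\nu}\nu_L)\big]\,.
 \label{eq:Leff}
\end{align}

After the first measurement of $R_{J/\psi}$~\cite{LHCb17}, Watanabe~\cite{Watanabe} found that no single operator in \eqref{eq:Leff}, and neither of two leptoquark combinations, could fit $R_{D^*}$ and $R_{J/\psi}$ together within $1\sigma$.
See also Refs.~\cite{Tran,Murgui}.
Iguro, Kitahara and Watanabe~\cite{IKW} have since updated the formulae with lattice input, which support the approximate relation $R_{J/\psi}/R_{J/\psi}^\text{SM}\simeq R_{D^*}/R_{D^*}^\text{SM}$.

The closest earlier result is that of Asadi and Shih~\cite{AS}.
They treated the rates as positive quadratic forms in the Wilson coefficients and maximized $R_{J/\psi}$ over all dimension-six operators with massless neutrinos of both chiralities.
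They obtained $R_{J/\psi}\le0.41$ for $(R_D,R_{D^*})=(0.407,0.304)$ and $\mathcal B(B_c\to\tau\bar\nu)\le30\%$.
They also named very light mediators as a possible way around this limit.
Massive invisible fermions have been studied more recently in $\bar B\to D^{(*)}$ decays~\cite{Das,Kolay} and in the sum rule for $R_{\Lambda_c}$~\cite{Endo}, each time for a fixed set of operators.

In this work we treat all these possibilities at once.
We assume only that the interaction has the form
\begin{align}
 \mathcal L=\sum_A(\bar c\,\Gamma_Ab)\,\mathcal S^A+\text{h.c.}\,,\qquad
 \Gamma_A\in\{1,\gamma_5,\gamma^\mu,\gamma^\mu\gamma_5,\sigma^{\mu\nu}\}\,,
 \label{eq:source}
\end{align}
where the sources $\mathcal S^A$ are arbitrary Lorentz-covariant operators built from colorless fields.
We work to first order in \eqref{eq:source} and neglect any other interaction between these fields and the hadrons, including QED corrections.
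The light-lepton modes are taken to be SM-like.
The numerator of $R_H$ now includes every state $\tau X$ with $X$ invisible.
This class contains \eqref{eq:Leff}, sterile neutrinos of any number and mass, colorless mediators on or off shell, and dark sectors.
It does not contain quark operators with covariant derivatives or gluon fields.

Our method combines the quadratic-form viewpoint of Ref.~\cite{AS} with the positivity of spectral functions~\cite{KL}, applied at fixed $q^2$.
It works because
\begin{align}
 m_{B_c}-m_{J/\psi}=3.178\,\text{GeV}\;<\;m_B-m_{D^*}=3.270\,\text{GeV}\,,
 \label{eq:nest}
\end{align}
so that any system emitted in $B_c\to J/\psi$ can also be emitted in $\bar B\to D^{(*)}$.

We derive the bound in Sec.\,\ref{Sec:formula} and evaluate it in Sec.\,\ref{Sec:analysis}.
Sec.\,\ref{Sec:chain} shows how NP outside \eqref{eq:source} can exceed it, and Sec.\,\ref{Sec:summary} collects the conclusions.

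\section{Description of decay rates and the optimal bound}
\label{Sec:formula}

Let $M$ and $m$ be the parent and daughter meson masses, $q$ the momentum of $\tau X$, and $\lambda=[(M-m)^2-q^2][(M+m)^2-q^2]$.
The labels $\psi$, $*$ and $D$ denote the three modes.
From \eqref{eq:source},
\begin{align}
 \frac{d\Gamma}{dq^2}&=\frac{\sqrt\lambda}{32\pi^2M^3}\sum_\text{pol}h_A\,\Pi^{AB}h_B^*\,,\notag\\
 \Pi^{AB}&=\sum_{\tau X}(2\pi)^4\delta^4(q-p_{\tau X})\,\langle\tau X|\mathcal S^A|0\rangle\langle\tau X|\mathcal S^B|0\rangle^*\,,
 \label{eq:master}
\end{align}
where $h_A$ is the hadronic matrix element of $\bar c\,\Gamma_Ab$.
The matrix $\Pi$ includes the SM amplitude and all its interference with NP.
It is positive semidefinite, and it is the same for all three modes.

In the rest frame of $q$, the bilinears fall into four spin-parity channels:
\begin{align}
 0^+:\ \bar cb,\ \bar c\gamma^0b\,;\qquad
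 0^-:\ \bar c\gamma_5b,\ \bar c\gamma^0\gamma_5b\,;\qquad
 1^-:\ \bar c\gamma^ib,\ \sqrt{q^2}\,\bar c\sigma^{0i}b\,;\qquad
 1^+:\ \bar c\gamma^i\gamma_5b,\ \sqrt{q^2}\,\bar c\sigma^{0i}\gamma_5b\,.
\end{align}
In each spin-0 channel, the Ward identity makes the two matrix elements proportional, with a factor that does not depend on the hadrons.
Each of these channels therefore has one amplitude.

Let $\hat n$ be the direction of the mesons.
For a vector meson, let $e$ be a linear polarization vector in its rest frame and $e_\perp=e-(e\cdot\hat n)\hat n$.
Rotations and parity fix the matrix elements to be
\begin{align}
 0^-:\ H_t\,e\cdot\hat n\,;\qquad
 1^-:\ H_\perp\binom{1}{\mu_\perp}(e\times\hat n)^i\,;\qquad
 1^+:\ H_\parallel\binom{1}{\mu_\parallel}e_\perp^i+H_0\binom{1}{\mu_0}(e\cdot\hat n)\,\hat n^i\,,
 \label{eq:ME}
\end{align}
with nothing in $0^+$.
For $D$ there are only an amplitude $H_s$ in $0^+$ and $H_D(1,\mu_D)^T\hat n^i$ in $1^-$.
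Phases that depend only on the current are absorbed in $\Pi$.
The $H$'s and $\mu$'s are then real by time reversal.
They are expressed through form factors in Appendix~\ref{FF}; the $\mu$'s contain all the tensor form factors.

Since $\Pi$ commutes with rotations, it does not connect spin 0 with spin 1, and its spin-1 part is proportional to $\delta^{ij}$.
Its $1^+$--$1^-$ entries drop out of \eqref{eq:master} because $e\times\hat n$ is orthogonal to $e_\perp$ and to $\hat n$.
Its $0^+$--$0^-$ entries drop out because no mode has both amplitudes.
Only the real parts of the diagonal blocks remain.

The light-lepton width is $G_F^2|V_{cb}|^2\mathcal N/(192\pi^3M^3)$.
Here $\mathcal N=\int dq^2\,q^2\sqrt\lambda\,(2H_\parallel^2+2H_\perp^2+H_0^2)$ for a vector meson and $\mathcal N=\int dq^2\,q^2\sqrt\lambda\,H_D^2$ for $D$.
With $n=\sqrt\lambda/\mathcal N$ and $r_H=dR_H/dq^2$, we obtain
\begin{align}
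 r_{\psi,*}=\rho_P\,nH_t^2+v^T\rho_Vv+\text{tr}(\rho_AW)\,,\qquad
 r_D=\rho_S\,n_DH_s^2+v_D^T\rho_Vv_D\,.
 \label{eq:rates}
\end{align}
The numbers $\rho_{S,P}\ge0$ and the real positive semidefinite $2\times2$ matrices $\rho_{V,A}$ depend on $q^2$ but not on the mode.
The hadronic quantities are
\begin{align}
 v=\sqrt{2n}\,H_\perp\binom{1}{\mu_\perp}\,,\qquad
 v_D=\sqrt{n_D}\,H_D\binom{1}{\mu_D}\,,\qquad
 W=n\,(2H_\parallel^2+H_0^2)\begin{pmatrix}1&\bar\mu\\ \bar\mu&\bar\mu^2+\sigma^2\end{pmatrix},
\end{align}
where
\begin{align}
 \phi=\frac{H_0^2}{2H_\parallel^2+H_0^2}\,,\qquad
 \bar\mu=(1-\phi)\mu_\parallel+\phi\mu_0\,,\qquad
 \sigma=\sqrt{\phi(1-\phi)}\,|\mu_\parallel-\mu_0|\,.
\end{align}

Conversely, every such set of $\rho$'s belongs to the class \eqref{eq:source}.
A narrow spin-0 boson coupled to $\bar cb$ or $\bar c\gamma_5b$, and decaying to $\tau X$, gives $\rho_S$ or $\rho_P$ at its own mass.
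A narrow spin-1 boson $\varphi$ with couplings $g_1\varphi_\mu\bar c\gamma^\mu b+g_2\,\partial_\mu\varphi_\nu\,\bar c\sigma^{\mu\nu}b$ gives an arbitrary rank-one $\rho_V$.
Inserting $\gamma_5$ gives $\rho_A$.
Superpositions give the rest, and $C_{V_1}=-1$ removes the SM term.
These examples serve only to establish optimality within the class; we do not propose them as realistic models.

To state the bound, we define
\begin{gather}
 k_P=\frac{(nH_t^2)_\psi}{(nH_t^2)_*}\,,\qquad
 k_V=\frac{(nH_\perp^2)_\psi}{(nH_\perp^2)_*}\,,\qquad
 k_A=\frac{[n(2H_\parallel^2+H_0^2)]_\psi}{[n(2H_\parallel^2+H_0^2)]_*}\,,\qquad
 k_D=\frac{2(nH_\perp^2)_\psi}{n_DH_D^2}\,,\\
 d=\frac{\bar\mu_\psi-\bar\mu_*}{\sigma_*}\,,\qquad s=\frac{\sigma_\psi}{\sigma_*}\,,\qquad
 \eta=\frac{\mu_\perp^\psi-\mu_\perp^*}{\mu_\perp^*-\mu_D}\,.
\end{gather}
All denominators are nonzero in the range of interest (Sec.\,\ref{Sec:analysis}).
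We then set
\begin{align}
 \kappa=\max\Big\{k_P,\ \frac{k_A}{4}\Big[\sqrt{d^2+(1+s)^2}+\sqrt{d^2+(1-s)^2}\Big]^2\Big\}\,,\qquad
 \alpha=\sqrt{k_V}\,|1+\eta|\,,\qquad \beta=\sqrt{k_D}\,|\eta|\,.
 \label{eq:kappa}
\end{align}

\medskip\noindent
{\bf Optimal bound.}
{\it Let $m_\tau^2<q^2<(m_{B_c}-m_{J/\psi})^2$.
For given $r_*$ and $r_D$, the maximum of $r_\psi$ over all interactions \eqref{eq:source} is
\begin{align}
 r_\psi^\text{max}=
 \begin{cases}
 \kappa\,r_*+\dfrac{\kappa\beta^2}{\kappa-\alpha^2}\,r_D&\text{if }\ \alpha\beta\sqrt{r_D}<(\kappa-\alpha^2)\sqrt{r_*}\,,\\[2mm]
 \big(\alpha\sqrt{r_*}+\beta\sqrt{r_D}\big)^2&\text{otherwise.}
 \end{cases}
 \label{eq:max}
\end{align}
For constants $K,L>0$, the inequality
\begin{align}
 R_{J/\psi}\le K\,R_{D^*}+L\,R_D
 \label{eq:bound}
\end{align}
holds for all such interactions if and only if, throughout this range of $q^2$,}
\begin{align}
 K\ge\kappa\qquad\text{and}\qquad \frac{\alpha^2}{K}+\frac{\beta^2}{L}\le1\,.
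 \label{eq:cond}
\end{align}

The proof goes channel by channel.
The $0^+$ channel contributes only to $r_D$.
In the $0^-$ channel, the ratio of the $J/\psi$ and $D^*$ rates is $k_P$.

In the $1^+$ channel, $\rho_A$ is a sum of matrices $uu^T$.
For each of them put $\xi_1=u_1+\bar\mu_*u_2$ and $\xi_2=\sigma_*u_2$.
Then
\begin{align}
 \frac{u^TW_\psi u}{u^TW_*u}=k_A\,\frac{(\xi_1+d\,\xi_2)^2+s^2\xi_2^2}{\xi_1^2+\xi_2^2}\,.
\end{align}
The maximum of the last fraction is the square of the larger singular value of $\left(\begin{smallmatrix}1&d\\0&s\end{smallmatrix}\right)$.
The two singular values have product $s$, and their squares add up to $1+d^2+s^2$.
Their sum and difference are therefore the two square roots in \eqref{eq:kappa}.
Thus the largest ratio attainable in the $0^-$ and $1^+$ channels is $\kappa$.

In the $1^-$ channel the vectors $v_\psi$ and $v_*$ need not be parallel, so the $D^*$ rate alone gives no bound.
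However, $(1,\mu_\perp^\psi)=(1+\eta)(1,\mu_\perp^*)-\eta\,(1,\mu_D)$, that is, $v_\psi=\pm\alpha v_*\pm\beta v_D$.
Let $x^2=v_*^T\rho_Vv_*$ and $y^2=v_D^T\rho_Vv_D$.
The triangle inequality for the seminorm defined by $\rho_V$ gives
\begin{align}
 v_\psi^T\rho_Vv_\psi\le(\alpha x+\beta y)^2\,.
\end{align}
Since $v_*$ and $v_D$ are independent, a rank-one $\rho_V$ gives equality for any $x,y\ge0$.

Adding the channels, we find
\begin{align}
 r_\psi\le\kappa\,(r_*-x^2)+(\alpha x+\beta y)^2\,,\qquad 0\le x^2\le r_*\,,\quad 0\le y^2\le r_D\,,
 \label{eq:sum}
\end{align}
and equality is attainable for each $x$ and $y$.
The right-hand side is largest at $y^2=r_D$.
As a function of $x$, it peaks at $x=\alpha\beta y/(\kappa-\alpha^2)$ when $\kappa>\alpha^2$ and this point lies in the allowed interval.
Otherwise it is largest at $x^2=r_*$.
This proves \eqref{eq:max}.

By the Cauchy--Schwarz inequality, $(\alpha x+\beta y)^2\le Kx^2+Ly^2$ for all $x,y$ exactly when $\alpha^2/K+\beta^2/L\le1$.
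Hence \eqref{eq:cond} and \eqref{eq:sum} imply $r_\psi\le Kr_*+Lr_D$.
Integration gives \eqref{eq:bound}, because by \eqref{eq:nest} the remaining $\bar B\to D^{(*)}$ phase space only adds non-negative terms.
If \eqref{eq:cond} fails at some $q^2$, a narrow boson of that mass in the offending channel violates \eqref{eq:bound}.
This completes the proof.

Two special cases are useful.
First, if nothing couples to the tensor bilinear, then $\rho_V$ and $\rho_A$ have only their $11$ entries, and
\begin{align}
 r_\psi\le\max(k_P,k_V,k_A)\,r_*\,.
 \label{eq:notensor}
\end{align}
This covers any colorless mediator with renormalizable couplings to quarks.
Note that $k_V$ and $k_A$ are ratios of normalized light-lepton spectra in definite transversity states, so they can be measured.

Second, suppose that NP adds new final states and leaves the $\tau\bar\nu_\tau$ amplitude unchanged.
Then $\Pi-\Pi^\text{SM}$ is itself positive semidefinite, and
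\begin{align}
 R_{J/\psi}-R_{J/\psi}^\text{SM}\le K\,(R_{D^*}-R_{D^*}^\text{SM})+L\,(R_D-R_D^\text{SM})\,.
 \label{eq:excess}
\end{align}

\section{Numerical analysis}
\label{Sec:analysis}

The results above hold for any form factors.
The numbers in this section are conditional on the following inputs, which are listed in Appendix~\ref{FF}.
We use the central HPQCD values of the $B_c\to J/\psi$ vector and axial form factors~\cite{HPQCD}, and the measured shapes for $\bar B\to D^{(*)}$~\cite{HFLAV21}.
Overall normalizations and $V_{cb}$ cancel.
These inputs give $R_{J/\psi}^\text{SM}\simeq0.257$ and $R_{D^*}^\text{SM}\simeq0.247$, close to the values $0.258(4)$ and $0.248(1)$ used in Ref.~\cite{IKW}.

The tensor form factors are fixed by heavy-quark relations at first order in $1/m_{b,c}$.
These leave one function $\delta=O(\bar\Lambda/m_b)$ undetermined, where $\bar\Lambda=M-m_b$.
We neglect it for $D^*$.
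For $J/\psi$, where $\bar\Lambda/m_b\simeq0.3$, we allow it to take any value in $0\le\delta\le0.4$ at each $q^2$.
The lower end is the static-$b$ limit.
The upper end gives $\mu_\parallel\simeq3.2$\,GeV and $\mu_\perp\simeq6.0$\,GeV, near the values $m_b\mp m_c$ implied by the prescription of Ref.~\cite{Watanabe}.

It is enough to check the two ends of this range.
Indeed, $\kappa$ and $\alpha^2/K+\beta^2/L$ are convex in the $J/\psi$ tensor amplitudes, because they are built from squared norms of quantities affine in those amplitudes.
Table~\ref{tab:main} follows by direct substitution.
Its entries vary smoothly, and we read the maxima from this grid.

\begin{table}[t]
\begin{center}
\footnotesize
\begin{tabular}{c|cccc|cc|cccc|cccc|c}
\hline\hline
 & & & & & & & \multicolumn{4}{c|}{$\delta=0$} & \multicolumn{4}{c|}{$\delta=0.4$} & $|\epsilon|\le2\%$\\
$q^2$ & $k_P$ & $k_V$ & $k_A$ & $k_D$ & $\bar\mu_*$ & $\sigma_*$ & $\bar\mu_\psi$ & $\sigma_\psi$ & $\eta$ & $\kappa$ & $\bar\mu_\psi$ & $\sigma_\psi$ & $\eta$ & $\kappa$ & $\max\kappa$\\
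\hline
3.2 &0.860&0.981&0.932&0.055&1.791&1.194&1.905&1.253&0.051&1.086&1.812&1.090&$-0.078$&0.934&1.15\\
5   &0.917&1.060&1.052&0.089&2.349&0.965&2.445&0.974&0.051&1.172&2.353&0.840&$-0.082$&1.052&1.26\\
6   &0.934&1.088&1.118&0.105&2.584&0.806&2.661&0.788&0.051&1.207&2.579&0.676&$-0.083$&1.118&1.31\\
7   &0.929&1.091&1.179&0.116&2.780&0.637&2.835&0.595&0.053&1.231&2.767&0.508&$-0.084$&1.180&1.35\\
8   &0.878&1.037&1.223&0.114&2.945&0.464&2.973&0.401&0.057&1.240&2.924&0.340&$-0.083$&1.228&1.37\\
8.5 &0.815&0.967&1.228&0.104&3.017&0.378&3.032&0.304&0.059&1.233&2.993&0.257&$-0.083$&1.237&1.35\\
9   &0.703&0.836&1.202&0.084&3.083&0.291&3.084&0.208&0.061&1.202&3.056&0.175&$-0.082$&1.219&1.36\\
9.5 &0.490&0.585&1.097&0.050&3.144&0.204&3.130&0.112&0.063&1.105&3.114&0.094&$-0.081$&1.127&1.37\\
9.75&0.313&0.375&0.958&0.028&3.173&0.161&3.151&0.065&0.064&0.980&3.142&0.055&$-0.081$&0.998&1.31\\
10  &0.075&0.089&0.603&0.005&3.200&0.118&3.170&0.018&0.066&0.642&3.168&0.015&$-0.081$&0.649&1.00\\
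\hline\hline
\end{tabular}
\caption{Ingredients of the bound, with $q^2$ in GeV$^2$ and $\bar\mu$, $\sigma$ in GeV.
Over this range $\mu_\perp^*=6.40$--$6.43$\,GeV, while $\mu_D=q^2/(7.15\,\text{GeV})$.
All $k$'s vanish at the endpoint $q^2=10.10$\,GeV$^2$.
The last column allows the $J/\psi$ tensor amplitudes to be rescaled by $1+\epsilon$.}
\label{tab:main}
\end{center}
\end{table}

The maximum of $\kappa$ is $1.24$, near $q^2=8$\,GeV$^2$.
In the $1^-$ channel, $\alpha^2<1.22$ and $\beta^2<4\times10^{-4}$ for $\delta=0$, while $\alpha^2<0.93$ and $\beta^2<9\times10^{-4}$ for $\delta=0.4$.
Both conditions in \eqref{eq:cond} are thus met by $(K,L)=(1.25,0.02)$, and
\begin{align}
 R_{J/\psi}\le1.25\,R_{D^*}+0.02\,R_D=0.358\pm0.014\,,
 \label{eq:main}
\end{align}
where the error is experimental.
No limit on the $B_c$ lifetime, on $B_c\to\tau\bar\nu$ or from colliders has been used.

The bound is nearly saturated within the class \eqref{eq:source}.
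A $1^+$ source at the peak of $\kappa$ gives $R_{J/\psi}=1.24\,R_{D^*}=0.348$, and a $0^+$ source can then supply any $R_D$.

For the values of $R_{D^{(*)}}$ used in Ref.~\cite{AS}, Eq.~\eqref{eq:main} gives $0.39$, compared with their $0.41$.
This numerical gain reflects the newer form factors.
The essential improvement is that the bound also covers the light mediators left open there, together with every invisible final state.
The LHCb central value in \eqref{eq:data} lies above \eqref{eq:main}, although only by $1.0\sigma$ at present.

The special cases are stronger.
Without tensor couplings, \eqref{eq:notensor} gives
\begin{align}
 R_{J/\psi}\le1.23\,R_{D^*}\simeq0.35\,,
\end{align}
independently of the tensor form factors.
For NP that only adds final states, such as sterile neutrinos, \eqref{eq:excess} gives
\begin{align}
 R_{J/\psi}\le0.295\pm0.015\,.
 \label{eq:sterile}
\end{align}

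We can check \eqref{eq:main} against Eqs.~(2.3), (2.4) and (2.10) of Ref.~\cite{IKW}, which use different tensor form factors and the SM values $(R_D,R_{D^*},R_{J/\psi})=(0.290,0.248,0.258)$.
With $g_{V,A}=1+C_{V_1}\pm C_{V_2}$ and $g_{S,P}=C_{S_1}\pm C_{S_2}$, those formulae give
\begin{align}
 10^3\,(1.25R_{D^*}+0.02R_D-R_{J/\psi})={}&5.86|g_S|^2+7.37|g_V|^2+2.08|g_P|^2+50.4|g_A|^2+1172|C_T|^2\notag\\
 &+\text{Re}\big[8.64\,g_Vg_S^*+8.30\,g_Ag_P^*+(75.7\,g_V-281.5\,g_A)\,C_T^*\big]\,.
\end{align}
Completing the squares in $g_S$ and $g_P$ leaves the coefficients $4.2$ for $|g_V|^2$ and $42$ for $|g_A|^2$.
Completing these two squares leaves about $360\,|C_T|^2$.
The form is therefore positive for all complex coefficients, as required.

Let us turn to the hadronic uncertainty.
We have not propagated the covariance of the vector and axial form factors.
It enters mainly through $k_A$, to which $K$ is proportional.
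To reach $R_{J/\psi}=0.51$, this ratio of normalized spectra would have to be about $40\%$ larger.

The tensor sector is more delicate.
A correction common to all modes, such as a short-distance rescaling of the tensor current, is absorbed in $\rho_{V,A}$.
Only differences between modes matter.
We model them by multiplying the $J/\psi$ tensor amplitudes by $1+\epsilon$.
Near zero recoil, where the bound is most sensitive, such differences start at second order.
Their expected size is $\langle\vec p^{\,2}\rangle/(6m_bm_c)\sim1$--$2\%$, which is an estimate and not a bound.

For $|\epsilon|\le2\%$, the four corners in $(\delta,\epsilon)$ give the last column of Table~\ref{tab:main}, together with $\alpha^2<1.28$ and $\beta^2<1.4\times10^{-3}$.
Then $(K,L)=(1.38,0.02)$ satisfies \eqref{eq:cond}, and $R_{J/\psi}\le0.40$.
For $|\epsilon|\le4\%$, $K$ grows to about $1.9$, and the fully general bound no longer excludes $0.51$.
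This growth comes from $q^2\simeq9.8$\,GeV$^2$, where $\sigma_*$ is small and an axial and a tensor source can be tuned to cancel in the $D^*$ mode.
It hardly affects \eqref{eq:sterile}: even $K=2$ gives only $0.315$.

That tuning is impossible for the operators in \eqref{eq:Leff} or their right-handed-neutrino counterparts, even with arbitrary $q^2$-dependent coefficients.
With $\zeta=m_\tau/\sqrt{q^2}$, the rate formula of Refs.~\cite{Watanabe,Sakaki} gives, up to a common factor,
\begin{align}
 (\rho_A)_{11}=(2+\zeta^2)|g_A|^2\,,\qquad
 q^2(\rho_A)_{22}=16(1+2\zeta^2)|C_T|^2\,,\qquad
 \sqrt{q^2}\,|(\rho_A)_{12}|\le12\zeta\,|g_AC_T|\,.
\end{align}
Hence $|(\rho_A)_{12}|\le c\sqrt{(\rho_A)_{11}(\rho_A)_{22}}$, with $c^2=9\zeta^2/[(2+\zeta^2)(1+2\zeta^2)]$.
This condition survives the sum over neutrino species.
Any such $\rho_A$ is a sum of matrices $uu^T$ whose off-diagonal entries have been multiplied by $c$.
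We may therefore move this factor to $W$, which amounts to
\begin{align}
 \bar\mu\to c\,\bar\mu\,,\qquad \sigma^2\to\sigma^2+(1-c^2)\,\bar\mu^2
\end{align}
in \eqref{eq:kappa}.
For $|\epsilon|\le4\%$, the largest values of $\kappa$ are then $1.37$, $1.40$, $1.40$ and $1.34$ at $q^2=6$, $7$, $8$ and $9$\,GeV$^2$, and they decrease outside this interval.
One may take $(K,L)=(1.43,0.02)$, so that $R_{J/\psi}\le0.41$ in this subclass.

All these inequalities concern true branching fractions.
The values \eqref{eq:data} were extracted with SM kinematics.
Applying them to exotic final states neglects changes in acceptance, as also noted in Ref.~\cite{Endo}.

\section{A decay chain outside the bound}
\label{Sec:chain}

The restriction to a single vertex \eqref{eq:source} cannot be dropped.
Unlike the $\bar B$ meson, the $B_c$ can annihilate through the $b\to c$ current, and the $J/\psi$ can be created afterwards.
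Consider a gauge-singlet Dirac fermion $N$ and a massless singlet $\chi$, with
\begin{align}
 -\Delta\mathcal L=\frac{4G_F}{\sqrt2}\Big[V_{cb}\,C_N(\bar c_R\gamma^\mu b_R)(\bar\tau_R\gamma_\mu N_R)+C_c\,(\bar c_R\gamma^\mu c_R)(\bar\chi_R\gamma_\mu N_R)\Big]+\text{h.c.}
\end{align}
For $m_{J/\psi}<m_N<m_{B_c}-m_\tau$, the chain $B_c\to\tau\bar N$, $\bar N\to J/\psi\,\bar\chi$ gives the final state $J/\psi\,\tau$ plus missing energy.
The decays $\bar B\to D^{(*)}\tau\bar N$ and $\Lambda_b\to\Lambda_c\tau\bar N$ are closed, since they need $m_N<1.64$\,GeV.

With $x_i=m_i^2/m_{B_c}^2$ and $z_i=m_i^2/m_N^2$, the two-body rates are
\begin{align}
 \Gamma(B_c\to\tau\bar N)&=\frac{G_F^2|V_{cb}C_N|^2}{8\pi}f_{B_c}^2m_{B_c}^3\big[x_\tau+x_N-(x_\tau-x_N)^2\big]\sqrt{(1-x_\tau-x_N)^2-4x_\tau x_N}\,,\\
 \Gamma(N\to J/\psi\,\chi)&=\frac{G_F^2|C_c|^2}{16\pi}f_\psi^2m_N^3(1-z_\psi)^2(1+2z_\psi)\,,\\
 \Gamma(N\to\eta_c\,\chi)&=\frac{G_F^2|C_c|^2}{16\pi}f_{\eta_c}^2m_N^3(1-z_{\eta_c})^2\,.
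\end{align}
The last two have the same form as the rates for $\tau\to\rho\nu$ and $\tau\to\pi\nu$.

Take $m_N=3.5$\,GeV.
The only other open charmonium channel, $\chi_{c0}$, does not couple to vector or axial currents.
We neglect loop-induced and OZI-suppressed decays.
With $f_\psi=410$\,MeV and $f_{\eta_c}=398$\,MeV~\cite{Hatton}, we obtain $\mathcal B(N\to J/\psi\,\chi)=0.63$.
Using $f_{B_c}=434$\,MeV and $\Gamma(B_c\to J/\psi\mu\bar\nu)=1.14\times10^{-11}|V_{cb}|^2$\,GeV~\cite{HPQCD}, we find
\begin{align}
 \Delta R_{J/\psi}\simeq2.5\,|C_N|^2\,,\qquad \Delta R_D=\Delta R_{D^*}=\Delta R_{\Lambda_c}=0\,.
\end{align}
Choosing $|C_N|=0.30$ together with $|1+C_{V_1}|^2=1.14$ gives
\begin{align}
 (R_D,\,R_{D^*},\,R_{J/\psi})=(0.337,\,0.290,\,0.52)\,,
\end{align}
each within $1\sigma$ of \eqref{eq:data}.
The corresponding $\mathcal B(B_c\to\tau\bar N)\simeq0.5\%$ is far below the limit from the $B_c$ lifetime.

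The chain predicts an excess confined to $3.5<q^2<8.0$\,GeV$^2$, and an excess in $\eta_c\tau X$ that is $0.58$ times the one in $J/\psi\,\tau X$.
The lifetime of $N$ is $0.18\,\text{ps}/|C_c|^2$.
A prompt $J/\psi$ thus needs $|C_c|\gtrsim2$, which points to a neutral mediator at or below the electroweak scale.
We have neither constructed this mediator nor modeled the experimental templates.
The example establishes that the bound can be exceeded, but it is not a complete model of the data.

\section{Summary}
\label{Sec:summary}

We have solved the problem of maximizing the $B_c\to J/\psi\,\tau X$ rate at given $\bar B\to D^{(*)}\tau X$ rates, for arbitrary colorless sources coupled to the $b\to c$ bilinears.
The exact maximum at each $q^2$ is \eqref{eq:max}.
All linear bounds on the integrated ratios with positive coefficients are characterized by \eqref{eq:cond}.
This extends the results of Refs.~\cite{Watanabe,AS} from dimension-six operators with massless neutrinos to mediators and invisible particles of any mass.

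With central form factors we have found $R_{J/\psi}\le0.36$, which becomes $0.40$ for a $2\%$ mismatch in the tensor amplitudes.
The bound is $0.35$ without tensor couplings, and $0.30$ for NP that only adds final states.
If $R_{J/\psi}\simeq0.5$ is confirmed and these hadronic inputs hold, the explanation must lie outside \eqref{eq:source}.
The chain $B_c\to\tau\bar N(\to J/\psi\,\bar\chi)$ is one such possibility.

Two inputs would sharpen the bound.
One is a measurement of the $B_c\to J/\psi\mu\bar\nu$ angular spectrum near $q^2=8$\,GeV$^2$, which fixes $k_A$.
The other is a correlated lattice determination of $\bar\mu_\psi-\bar\mu_*$ at low recoil.
The tensor form factors of Ref.~\cite{Harrison25}, which we have not used here, provide its $J/\psi$ part.

\appendix
\section{Form Factors}
\label{FF}

In the form factor conventions of Refs.~\cite{Watanabe,Sakaki},
\begin{gather}
 H_\parallel=(M+m)A_1\,,\qquad H_\perp=\frac{\sqrt\lambda\,V}{M+m}\,,\qquad H_t=\sqrt{\frac{\lambda}{q^2}}\,A_0\,,\qquad
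 H_0=\frac{(M^2-m^2-q^2)H_\parallel-\lambda A_2/(M+m)}{2m\sqrt{q^2}}\,,\notag\\
 \mu_\parallel H_\parallel=(M^2-m^2)T_2\,,\qquad \mu_\perp H_\perp=\sqrt\lambda\,T_1\,,\qquad
 \mu_0H_0=\frac{\sqrt{q^2}}{2m}\Big[(M^2+3m^2-q^2)T_2-\frac{\lambda T_3}{M^2-m^2}\Big]\,.
\end{gather}
For $D$, we have $H_D=\sqrt{\lambda/q^2}\,f_+$ and $\mu_D=q^2f_T/[(M+m)f_+]$.
We use the heavy-quark limit $f_T=f_+$, which affects only the small parameter $\eta$.

Define $w=(M^2+m^2-q^2)/(2Mm)$, $E=M-mw$, $p=m\sqrt{w^2-1}$ and $\omega=(w-1)/(w+1)$.
In the heavy-quark basis of Ref.~\cite{Harrison25}, and in units of $\sqrt{Mm}$,
\begin{align}
 H_\parallel&=(w+1)h_{A_1}\,,&
 \mu_\parallel H_\parallel&=(M-m)(w+1)h_{T_1}-(M+m)(w-1)h_{T_2}\,,\notag\\
 H_\perp&=\sqrt{w^2-1}\,h_V\,,&
 \mu_\perp H_\perp&=\sqrt{w^2-1}\,\big[(M+m)h_{T_1}-(M-m)h_{T_2}\big]\,,\notag\\
 \frac{EH_0-pH_t}{\sqrt{q^2}}&=w(w+1)h_{A_1}-(w^2-1)h_{A_3}\,,&
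 \frac{\mu_0H_0}{\sqrt{q^2}}&=(w+1)h_{T_1}+(w-1)h_{T_2}-(w^2-1)h_{T_3}\,.
\end{align}
At tree level and first order in $1/m_{b,c}$, the expansions of Refs.~\cite{BLPR,Colangelo} give
\begin{align}
 h_{T_1}=\tfrac12\big[(w+1)h_{A_1}-(w-1)h_V\big]\,,\qquad h_{T_3}=h_{A_3}-h_V\,,\qquad
 h_{T_2}=\tfrac12(w+1)(h_{A_1}-h_V)+\delta\,h_{A_1}\,,
\end{align}
where the last relation defines $\delta$.
For $\delta=0$ these are the static-$b$ relations of Isgur and Wise~\cite{IW}.
Substitution yields
\begin{gather}
 \mu_\parallel=E+p\,\frac{H_\perp}{H_\parallel}-(M+m)\,\omega\,\delta\,,\qquad
 \mu_\perp=E+\big[p-(M-m)\sqrt\omega\,\delta\big]\frac{H_\parallel}{H_\perp}\,,\notag\\
 \mu_0=E-p\,\frac{H_t}{H_0}+\sqrt{q^2}\,\omega\,\delta\,\frac{H_\parallel}{H_0}\,.
\end{gather}

For $B_c\to J/\psi$ we take $(M,m)=(6.2745,3.0969)$\,GeV.
Each form factor is~\cite{HPQCD}
\begin{align}
 F(q^2)=\frac{\sum_{j=0}^3a_j\,z\big(q^2,(M-m)^2\big)^j}{\prod_iz(q^2,M_i^2)}\,,\qquad
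 z(q^2,t)=\frac{\sqrt{t_+-q^2}-\sqrt{t_+-t}}{\sqrt{t_+-q^2}+\sqrt{t_+-t}}\,,
\end{align}
with $t_+=(7.290\,\text{GeV})^2$ and the following parameters:
\begin{center}
\begin{tabular}{c|cccc|l}
\hline\hline
 & $a_0$ & $a_1$ & $a_2$ & $a_3$ & \ $M_i$ [GeV]\\
\hline
$V$   & 0.1057 & $-0.746$ & 0.10    & 0.006   & \ 6.335, 6.926, 7.02, 7.28\\
$A_0$ & 0.1006 & $-0.731$ & 0.30    & $-0.02$ & \ 6.275, 6.872, 7.25\\
$A_1$ & 0.0553 & $-0.266$ & 0.31    & 0.11    & \ 6.745, 6.75, 7.15, 7.15\\
$A_2$ & 0.0511 & $-0.22$  & $-0.36$ & $-0.05$ & \ 6.745, 6.75, 7.15, 7.15\\
\hline\hline
\end{tabular}
\end{center}

For $\bar B\to D^{(*)}$ we take $(m_B,m_{D^*},m_D)=(5.280,2.010,1.870)$\,GeV and the parametrization of Ref.~\cite{CLN}.
With $z=(\sqrt{w+1}-\sqrt2)/(\sqrt{w+1}+\sqrt2)$, $\varrho_*^2=1.121$ and $\varrho_D^2=1.129$~\cite{HFLAV21}, it reads
\begin{align}
 h_{A_1}&=1-8\varrho_*^2z+(53\varrho_*^2-15)z^2-(231\varrho_*^2-91)z^3\,,\notag\\
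 f_+&\propto1-8\varrho_D^2z+(51\varrho_D^2-10)z^2-(252\varrho_D^2-84)z^3\,.
\end{align}
The other $D^*$ amplitudes are
\begin{align}
 \frac{H_\perp}{H_\parallel}=\sqrt\omega\,R_1\,,\qquad
 \frac{H_0}{H_\parallel}=\frac{Mw-m-M(w-1)R_2}{\sqrt{q^2}}\,,\qquad
 \frac{H_t}{H_\parallel}=\sqrt\omega\,\frac{M+m}{\sqrt{q^2}}\,R_0\,,
\end{align}
where~\cite{HFLAV21,CLN,Fajfer}
\begin{align}
 R_1&=1.269-0.12(w-1)+0.05(w-1)^2\,,\notag\\
 R_2&=0.853+0.11(w-1)-0.06(w-1)^2\,,\notag\\
 R_0&=1.14-0.11(w-1)+0.01(w-1)^2\,.
\end{align}
Neglecting the light-lepton mass, Simpson's rule with an expansion near the endpoint gives $\mathcal N_\psi\simeq1.236\times10^5$\,GeV$^8$ and $\mathcal N_*\simeq1.108\times10^5$\,GeV$^8$.
The amplitudes behind Table~\ref{tab:main} are given in Table~\ref{tab:amp}.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccc|cccc|c}
\hline\hline
 & \multicolumn{4}{c|}{$B_c\to J/\psi$} & \multicolumn{4}{c|}{$\bar B\to D^*$} & \\
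$q^2$ & $H_\parallel$ & $H_\perp$ & $H_0$ & $H_t$ & $H_\parallel$ & $H_\perp$ & $H_0$ & $H_t$ & $n_\psi/n_*$\\
\hline
3.2 &5.057&2.390&9.324&8.156&5.349&2.554&10.422&9.307&1.120\\
5   &5.576&2.327&8.180&6.321&5.591&2.385&8.607&6.965&1.113\\
6   &5.896&2.236&7.863&5.528&5.734&2.252&7.998&6.009&1.104\\
7   &6.243&2.084&7.669&4.755&5.884&2.080&7.537&5.142&1.087\\
8   &6.619&1.838&7.560&3.911&6.042&1.851&7.177&4.283&1.052\\
8.5 &6.819&1.661&7.530&3.424&6.124&1.706&7.025&3.830&1.020\\
9   &7.027&1.426&7.513&2.852&6.210&1.531&6.889&3.342&0.965\\
9.5 &7.244&1.090&7.508&2.118&6.296&1.314&6.766&2.791&0.850\\
9.75&7.357&0.846&7.510&1.621&6.341&1.181&6.708&2.476&0.730\\
10  &7.472&0.455&7.515&0.861&6.386&1.023&6.654&2.119&0.451\\
\hline\hline
\end{tabular}
\caption{Transversity amplitudes in GeV, with $h_{A_1}(1)=1$ for $D^*$.
The digits are kept to allow the arithmetic to be checked and do not indicate the accuracy of the inputs.}
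\label{tab:amp}
\end{center}
\end{table}

\begin{thebibliography}{99}
\bibitem{HFLAV} Heavy Flavor Averaging Group, arXiv:2411.18639, and the update for CKM 2025.
\bibitem{LHCb26} R.~Aaij {\it et al.} [LHCb Collaboration], arXiv:2606.10018.
\bibitem{Harrison25} J.~Harrison [HPQCD Collaboration], arXiv:2503.15090.
\bibitem{LHCb17} R.~Aaij {\it et al.} [LHCb Collaboration], arXiv:1711.05623.
\bibitem{Watanabe} R.~Watanabe, Phys.\ Lett.\ B {\bf 776}, 5 (2018) [arXiv:1709.08644].
\bibitem{Tran} C.-T.~Tran, M.~A.~Ivanov, J.~G.~K\"orner and P.~Santorelli, Phys.\ Rev.\ D {\bf 97}, 054014 (2018) [arXiv:1801.06927].
\bibitem{Murgui} C.~Murgui, A.~Pe\~nuelas, M.~Jung and A.~Pich, arXiv:1904.09311.
\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, arXiv:2405.06062.
\bibitem{AS} P.~Asadi and D.~Shih, arXiv:1905.03311.
\bibitem{Das} N.~Das, A.~Datta, T.~Kapoor, D.~Marfatia and L.~Mukherjee, arXiv:2606.16166.
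\bibitem{Kolay} L.~Kolay, S.~Nandi, S.~Sahoo and R.~Sain, arXiv:2606.21642.
\bibitem{Endo} M.~Endo, S.~Iguro, T.~Kretz and S.~Mishima, arXiv:2603.15029.
\bibitem{KL} G.~K\"all\'en, Helv.\ Phys.\ Acta {\bf 25}, 417 (1952); H.~Lehmann, Nuovo Cim.\ {\bf 11}, 342 (1954).
\bibitem{HPQCD} J.~Harrison, C.~T.~H.~Davies and A.~Lytle [HPQCD Collaboration], arXiv:2007.06957 and arXiv:2007.06956.
\bibitem{HFLAV21} Y.~Amhis {\it et al.} [HFLAV], arXiv:2206.07501.
\bibitem{Sakaki} Y.~Sakaki, M.~Tanaka, A.~Tayduganov and R.~Watanabe, Phys.\ Rev.\ D {\bf 88}, 094012 (2013) [arXiv:1309.0301].
\bibitem{Hatton} D.~Hatton {\it et al.} [HPQCD Collaboration], arXiv:2005.01845.
\bibitem{BLPR} F.~U.~Bernlochner, Z.~Ligeti, M.~Papucci and D.~J.~Robinson, Phys.\ Rev.\ D {\bf 95}, 115008 (2017) [arXiv:1703.05330].
\bibitem{Colangelo} P.~Colangelo, F.~De Fazio, F.~Loparco, N.~Losacco and M.~Novoa-Brunet, arXiv:2205.08933.
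\bibitem{IW} N.~Isgur and M.~B.~Wise, Phys.\ Rev.\ D {\bf 42}, 2388 (1990).
\bibitem{CLN} I.~Caprini, L.~Lellouch and M.~Neubert, Nucl.\ Phys.\ B {\bf 530}, 153 (1998) [hep-ph/9712417].
\bibitem{Fajfer} S.~Fajfer, J.~F.~Kamenik and I.~Nisandzic, Phys.\ Rev.\ D {\bf 85}, 094025 (2012) [arXiv:1203.2654].
\end{thebibliography}

\end{document}
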